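\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
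\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\bPi}{\mathbf{\Pi}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\title[The Franchetta conjecture and points on cubic fourfolds]{The generalized Franchetta conjecture and\\ point configurations on cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14C25, 14C15, 14J42, 14J70, 14N20}
\keywords{Franchetta property, hyper-K\"ahler variety, cubic fourfold, Chow ring, point configuration.}

\begin{document}

\begin{abstract}
We prove the generalized Franchetta conjecture for the locally complete families of hyper-K\"ahler varieties of dimensions $16$ and $28$ that arise as moduli spaces of stable objects on cubic fourfolds. We also show that the $m$-th power of the universal cubic fourfold has the Franchetta property for $m\le 9$, extending the known range $m\le 4$. Both results follow from a study of the cycles supported on configurations of points that fail to impose independent conditions on cubics.
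\end{abstract}

\maketitle

\section{Introduction}

This paper is about the algebraic cycles that exist on all members of a family at once. Given a smooth projective morphism $\cM\to B$ with $B$ smooth and connected, these form the group
\[
\mathrm{GDCH}(\cM_b):=\mathrm{im}\bigl(\CH(\cM)\to\CH(\cM_b)\bigr)
\]
of \emph{generically defined cycles} on the fiber $\cM_b$. The family has the \emph{Franchetta property} if the cycle class map is injective on this group for every $b$. We establish the property for two related kinds of families, which we now describe.

\subsection{Hyper-K\"ahler varieties}

O'Grady \cite{OG13} asked whether the universal polarized K3 surface has the Franchetta property. Fu, Laterveer, and Vial extended the question to all dimensions.

\begin{conjecture}[Generalized Franchetta conjecture, {\cite[Conjecture~1.3]{FLV19}}]\label{conj}
Every locally complete family of polarized hyper-K\"ahler varieties has the Franchetta property over its moduli stack.
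\end{conjecture}

For K3 surfaces this is known in finitely many genera \cite{PSY17,FL21,Lu25,Lu26,Men26}. In higher dimension it was proved for the fourfolds of lines on cubic fourfolds \cite{FLV19} and for the Lehn--Lehn--Sorger--van Straten eightfolds \cite{FLV21}. It also holds modulo algebraic equivalence for double EPW sextics and cubes \cite{BL22}. To our knowledge, no locally complete family of dimension greater than eight has been treated.

The fourfolds and eightfolds just mentioned begin an infinite series. For coprime integers $a$ and $b$, Bayer, Lahoz, Macr\`i, Nuer, Perry, and Stellari \cite[Section~29]{BLM21} construct a locally complete family $\cM_{a,b}$ of polarized varieties of $\mathrm{K3}^{[n]}$-type, where $n=a^2-ab+b^2+1$. It is a relative moduli space of stable objects in the Kuznetsov components of cubic fourfolds. The dimensions that occur are $4,8,16,28,40,44,\dots$. Our main result settles the two cases that follow the known ones.

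\begin{theoremletter}[Theorem~\ref{thm:moduli}]\label{thm:A}
Conjecture~\ref{conj} holds for every family $\cM_{a,b}$ with fibers of dimension less than $40$. In particular, it holds for the $16$-folds of degree $42$ and divisibility $14$, and for the $28$-folds of degree $78$ and divisibility $26$, in this series.
\end{theoremletter}

As a consequence, the very general members of these families satisfy the Beauville--Voisin conjecture (Corollary~\ref{cor:BV}).

\subsection{Powers of cubic fourfolds}

By \cite[Theorem~2]{FLV21}, the $m$-th fiber power of the universal smooth cubic hypersurface has the Franchetta property for $m\le4$. This is exactly the range in which distinct points always impose independent conditions on cubics. For fourfolds we go past this range.

\begin{theoremletter}[Theorem~\ref{thm:nine}]\label{thm:B}
Let $m\le9$. The $m$-th fiber power of the universal smooth cubic fourfold has the Franchetta property. Its generically defined cycles are polynomials in the hyperplane classes and the diagonals.
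\end{theoremletter}

A moduli space of dimension $2n$ is controlled by the $n$-th power of the cubic \cite[Theorem~1.1]{FLV21}, so Theorem~\ref{thm:B} is enough for the $16$-folds. For the $28$-folds we use the action of the symmetric group.

\begin{notation}\label{not}
Let $K$ be the function field of the vector space $\rH^0(\PP^5,\cO(3))$, and let $X\subseteq\PP^5_K$ be the generic cubic fourfold, with hyperplane class $h$.
\begin{itemize}
\item[(i)] The \emph{tautological ring} $\rR(X^m)\subseteq\CH(X^m)$ is generated by the classes $h_i$ and the diagonals $\Delta_{ij}$.
\item[(ii)] The class $\tau:=\Delta_X-\frac13\sum_{a=0}^4h^a\times h^{4-a}$ is a projector onto the primitive cohomology. We write $\pi$ for its action on a factor $X$ of a product, and $\pi_i$ if this is the $i$-th factor. We set $\sT_m:=\pi_1\cdots\pi_m\CH(X^m)$.
\item[(iii)] For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $m$, let $e_\lambda\in\QQ[\fS_m]$ be the corresponding central idempotent. The \emph{weight} of $\lambda$ is $w(\lambda):=\sum_ii\lambda_i$.
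\end{itemize}
\end{notation}

\begin{theoremletter}[Theorem~\ref{thm:schur}]\label{thm:C}
If $\lambda$ is a partition of $m$ with $w(\lambda)\le14$, then $e_\lambda\sT_m$ is contained in $\rR(X^m)$ and injects into cohomology.
\end{theoremletter}

Proposition~\ref{prop:weight} shows that a moduli space of dimension $2n$ only involves partitions of weight at most $n$. It refines an argument of B\"ulles \cite{Bul20} and of \cite{FLV21}.

\subsection{Dependent configurations}

We start from the standard observation that passing through given points is a linear condition on the cubic \cite{Voi13,PSY17,FLV19}. It reduces the problem to cycles supported on dependent configurations. We do not compute the Chow groups of this locus. Instead, we show that the relevant classes on it come from smaller powers of $X$.

For points on lines and conics, this rests on a relation obtained from Voisin's self-map of the variety of lines \cite{Voi04}. Dependent sets of nine coplanar points are handled by a determinant. The remaining minimal dependent sets in our range lie on hyperplane sections. There, finite dimensionality of the motive of a cubic threefold bounds the number of points in which a new class can be symmetric.

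\subsection{Structure of the paper}

Section~\ref{sec:setup} introduces negligible classes and the dependent locus. Lines and conics are treated in Section~\ref{sec:lines}, and Theorem~\ref{thm:B} is proved in Section~\ref{sec:nine}. Section~\ref{sec:hyperplane} studies hyperplane sections and proves Theorem~\ref{thm:C}. Section~\ref{sec:moduli} contains the applications to moduli spaces. A lemma on finite dimensional motives is postponed to Appendix~\ref{sec:appendix}.

\subsection*{Conventions}

Families are defined over $\CC$, and Chow groups have rational coefficients. Hence they inject under field extensions, and pushforward along a proper surjective map is surjective. We write $\int_T$ for the pushforward that forgets a factor $T$, and we omit pullbacks along projections. We use \cite{Ful98} freely.

A family has the Franchetta property if and only if the Chow ring of its generic fiber injects into the cohomology of the geometric generic fiber. It is enough to prove the property after a dominant base change. See \cite[Introduction]{FLV21} for both facts. We therefore work over $K$ unless we say otherwise.

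\section{Tautological cycles and dependent configurations}\label{sec:setup}

\subsection{The generic cubic fourfold}

Over $\overline K$, the cubic $X$ contains no plane and none of its hyperplane sections is a cone. Moreover, $\CH^j(X_L)=\QQ h^j$ for $j\le2$ and every field $L\supseteq K$. Indeed, $\CH^2(X_{\overline L})$ injects into cohomology by \cite{BS83}, and a very general cubic fourfold has no nonzero primitive Hodge class in degree four.

We call a class on $T\times X$ \emph{decomposable} if it has the form $\sum_a\beta_a\times h^a$. Decomposable classes are killed by $\pi$. They include the classes restricted from $T\times\PP^5$ and the classes $z-\pi z$.

\begin{lemma}\label{lem:codim2}
If $\dim T\le d$, then every class of dimension at least $d+2$ on $T\times X$ is decomposable.
\end{lemma}

\begin{proof}
Over each generic point of $T$ the class has codimension at most two, so it is a multiple of a power of $h$. After subtracting a decomposable class, it is supported over a closed subset of dimension at most $d-1$. We conclude by induction on $d$.
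\end{proof}

\begin{theorem}[{\cite[Proposition~1]{FLV21}}]\label{thm:FLV}
The ring $\rR(X^m)$ injects into cohomology for $m\le45$.
\end{theorem}

In particular, the following cohomological relations hold in the Chow ring, for distinct $i,j,k$:
\begin{equation}\label{eq:relations}
\tau_{ij}h_i=0,\qquad\tau_{ij}^2=\tfrac{22}{9}h_i^4h_j^4,\qquad\tau_{ij}\tau_{ik}=\tfrac13h_i^4\tau_{jk}.
\end{equation}
So, for every $m$, the ring $\rR(X^m)$ is spanned by \emph{standard monomials} $\prod\tau_{ij}\prod h_l^{a_l}$. Here the pairs $\{i,j\}$ are disjoint, and $l$ runs over the unpaired indices.

\subsection{Negligible classes}

\begin{definition}
Let $\sN_m\subseteq\sT_m$ be spanned by the classes $\tau_{ij}\cdot y$, where $y\in\sT_{m-2}$ is pulled back from the factors other than $i$ and $j$. Let $\sA_m:=\sT_m/\sN_m$, which is a representation of $\fS_m$. A class $z\in\CH(X^m)$ is \emph{negligible} if $\pi_1\cdots\pi_mz$ is zero in $\sA_m$.
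\end{definition}

\begin{lemma}\label{lem:negligible}
The following classes on $X^m$ are negligible:
\begin{enumerate}[(i)]
\item classes that are decomposable with respect to some factor, and multiples of some $h_i$;
\item classes $\rho_*y$, where $m'<m$, $y\in\CH(X^{m'})$, and $\rho\in\rR(X^{m'}\times X^m)$;
\item classes supported on a diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes in (i) are killed by some $\pi_i$, by \eqref{eq:relations} in the second case. In (ii) we may take $\rho$ to be a standard monomial. Since $m'<m$, either some index of the target is unpaired, or two indices $i,j$ of the target are paired together. In the first case (i) applies. In the second, $\rho_*y$ is the product of $\tau_{ij}$ with a class on the other factors. Part (iii) is a special case of (ii).
\end{proof}

\begin{lemma}\label{lem:induction}
Let $\Lambda$ be a set of partitions closed under passing to subdiagrams. Suppose that $e_\lambda\sA_{|\lambda|}=0$ for all nonempty $\lambda\in\Lambda$. Then $e_\lambda\sT_{|\lambda|}$ is tautological for all $\lambda\in\Lambda$. In particular, if $\sA_1=\cdots=\sA_m=0$, then $\CH(X^m)=\rR(X^m)$.
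\end{lemma}

\begin{proof}
We use induction on $k=|\lambda|$, the case $k=0$ being clear. The space $e_\lambda\sT_k=e_\lambda\sN_k$ is spanned by classes $e_\lambda(\tau_{ij}\cdot e_\mu y)$ with $y\in\sT_{k-2}$. By the branching rule, such a class vanishes unless $\mu\subseteq\lambda$, and then $e_\mu y$ is tautological. For the last claim, the definition of $\tau$ shows that $\CH(X^m)$ is spanned by products of monomials in the $h_i$ with pullbacks of elements of $\sT_k$, $k\le m$.
\end{proof}

\subsection{The dependent locus}

Consider the evaluation map on $(\PP^5)^m$,
\begin{equation}\label{eq:evaluation}
\rH^0(\PP^5,\cO(3))\otimes\cO\longrightarrow\cO(3h_1)\oplus\cdots\oplus\cO(3h_m).
\end{equation}
It is given by the multi-Veronese matrix of \cite[Section~2]{CMS22}. A configuration is \emph{dependent} if \eqref{eq:evaluation} is not surjective there. Let $W_m\subseteq X^m$ be the closed set of dependent configurations on $X$.

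\begin{lemma}\label{lem:open}
For $m\ge1$, the space $\sA_m$ is spanned by the images of the classes supported on $W_m$.
\end{lemma}

\begin{proof}
Over the open set of independent configurations, the kernel of \eqref{eq:evaluation} is a vector bundle. The Chow ring of its total space is generated by the $h_i$. The generic fiber of this total space over $\rH^0(\PP^5,\cO(3))$ is $X^m\setminus W_m$, so the same holds for $X^m\setminus W_m$. Now use the localization sequence and Lemma~\ref{lem:negligible}(i).
\end{proof}

A \emph{circuit} is a minimal dependent set of distinct geometric points. A dependent configuration has a repeated point or contains a circuit.

\begin{lemma}\label{lem:circuits}
Let $\Sigma\subseteq\PP^5$ be a circuit of $k$ points whose span has dimension $r$. Then $k\ge3r+2$. If $k\le8$, then $\Sigma$ consists of five points on a line or of eight points on a conic. If moreover $\Sigma\subseteq X$, then this line or conic lies in $X$.
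\end{lemma}

\begin{proof}
The splitting theorem \cite[Theorem~4]{LP23} implies the following. If nonzero vectors $v_1,\dots,v_k$, with $k\ge2$, span a space of dimension $r+1$, and the $v_i^{\otimes3}$ span a space of dimension at most $3r$, then the matroid of the $v_i^{\otimes3}$ is disconnected. A circuit is connected of rank $k-1$, so $k-1>3r$.

Let $k\le8$. If $r=1$, then $k=5$, because five collinear points are dependent. Otherwise $r=2$ and $k=8$. In this case the relation $\sum c_iv_i^{\otimes3}=0$ has no zero coefficient, so $\sum c_ix_iy_i$ is a nondegenerate form in eight variables. The values of the quadrics on $\Sigma$ are orthogonal to the values of the linear forms. Thus $\Sigma$ imposes at most $8-3=5$ conditions on conics, and it lies on one.

By minimality no five of the eight points are collinear. So the conic is smooth, or it is a union of two lines with four points each. The last claim follows from B\'ezout's theorem.
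\end{proof}

For $m\le4$ the set $W_m$ is the union of the diagonals. The lemmas above therefore give
\begin{equation}\label{eq:four}
\CH(X^m)=\rR(X^m)\qquad\text{for }m\le4,
\end{equation}
which is the range covered by \cite{FLV21}.

\section{Points on lines and conics}\label{sec:lines}

Let $T$ be smooth and projective, and let $\cC\subseteq T\times X$ be flat over $T$. We write $\cC_j\in\CH(T\times X^k)$ for the class of $\cC$ placed in the $j$-th factor. The $k$-th fiber power $\cC^k$ over $T$ has class $\cC_1\cdots\cC_k$.

Let $F$ be the variety of lines on $X$, let $P\subseteq F\times X$ be the universal line, and let $\gamma:=\pi[P]$. Note that $P-\gamma$ is decomposable.

\subsection{Collinear points}

\begin{lemma}\label{lem:five}
We have $\int_F\gamma_1\gamma_2\gamma_3\gamma_4\gamma_5=0$ in $\CH(X^5)$.
\end{lemma}

\begin{proof}
For a general line $\ell\subseteq X$ there is a unique plane $\Pi$ with $\Pi\cap X=2\ell+\ell'$, and $\ell\mapsto\ell'$ is Voisin's rational self-map of $F$ \cite{Voi04}. Choose a smooth projective birational model $\varepsilon\colon\widetilde F\to F$ on which $\Pi$ and $\ell'$ are regular. Let $\varphi\colon\widetilde F\to F$ be given by $\ell'$, and let $\bPi\subseteq\widetilde F\times\PP^5$ be the family of planes.

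Since $X$ contains no plane, the divisor that it cuts on $\bPi$ has no vertical component. Hence
\[
[\bPi]|_{\widetilde F\times X}=2\varepsilon^*P+\varphi^*P.
\]
The left side is decomposable, so $\varphi^*\gamma=-2\varepsilon^*\gamma$. Let $\xi$ be the class in the statement. Integrating $\varphi^*(\gamma_1\cdots\gamma_5)$ over $\widetilde F$ gives $(\deg\varphi)\,\xi=-32\,\xi$. Thus $\xi=0$.
\end{proof}

Let $I:=\int_XP(\ell,y)P(\ell',y)\in\CH^2(F\times F)$ be the incidence correspondence. Voisin's identity \cite{Voi08}, in the form of \cite[Section~17]{SV16}, reads
\[
2\Delta_F=I^2+\Gamma\cdot I+\Gamma',
\]
where $\Gamma$ and $\Gamma'$ are polynomials in the Chern classes of the two tautological bundles. We rewrite it as a finite sum $\Delta_F=\sum_t\int_{X^2}\Phi_t(\ell,y_1,y_2)\Psi_t(\ell',y_1,y_2)$. Each $\Phi_t$ and each $\Psi_t$ is the product of a class on $F$ and of one factor for each $y_i$, this factor being $P$ or a power of $h$. The only $\Phi_t$ containing two factors $P$ is $\frac12P(\ell,y_1)P(\ell,y_2)$. For $T$ smooth and projective and $z\in\CH(F\times T)$, we obtain
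\begin{equation}\label{eq:expansion}
z=\sum_t\int_{X^2}\Psi_t\cdot z_t,\qquad\text{where }z_t:=\int_F\Phi_t\cdot z\in\CH(X^2\times T).
\end{equation}

\begin{proposition}\label{prop:integrals}
For all $k$ and all $\alpha\in\CH(F)$, the class $\int_F\alpha P_1\cdots P_k$ is tautological.
\end{proposition}

\begin{proof}
For $k\le4$ this follows from \eqref{eq:four}. For $k=5$ and $\alpha=1$, write each $P_j$ as $\gamma_j$ plus a decomposable class and expand. The term $\int_F\gamma_1\cdots\gamma_5$ vanishes by Lemma~\ref{lem:five}, and the other terms are tautological by \eqref{eq:four}.

Now apply \eqref{eq:expansion} to $z=P_1P_2P_3\in\CH(F\times X^3)$. By the cases just treated, every $z_t$ lies in $\rR(X^5)$. Expand it in standard monomials and integrate against $\Psi_t$. A variable $y_i$ that is paired with an index $j\in\{1,2,3\}$ contributes $\gamma_j$ or $0$. The other variables $y_i$ contribute a class on $F$. Therefore $P_1P_2P_3$ is a sum of classes
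\begin{equation}\label{eq:reduced}
\beta\cdot\rho\cdot\prod_{j\in J}P_j,\qquad\text{with }\beta\in\CH(F),\ \rho\text{ tautological, and }|J|\le2,
\end{equation}
where $J\subseteq\{1,2,3\}$. This identity shortens any product of at least three distinct $P_j$. Hence $\alpha P_1\cdots P_k$ is also a sum of classes \eqref{eq:reduced}, with $J\subseteq\{1,\dots,k\}$. Their integrals over $F$ are tautological by \eqref{eq:four}.
\end{proof}

\subsection{Cycles supported on lines and conics}

\begin{proposition}\label{prop:lines}
Let $m=k+r$. A class on $X^m$ is negligible if it is supported on one of the following loci:
\begin{enumerate}[(i)]
\item the first $k$ points lie on a union of $a$ lines of $X$, where $k>2a$;
\item the first $k$ points lie on a conic contained in $X$, where $k\ge5$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For a function $u\colon\{1,\dots,k\}\to\{1,\dots,a\}$, the conditions $p_j\in\ell_{u(j)}$ define a tower of $\PP^1$-bundles over $F^a\times X^r$. The images of these towers cover the locus. By the projective bundle formula and Lemma~\ref{lem:negligible}(i), it is enough to consider the classes
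\[
\int_{F^a}z\cdot\prod_{j=1}^kP(\ell_{u(j)},p_j),\qquad z\in\CH(F^a\times X^r).
\]
Apply \eqref{eq:expansion} to $z$ in each of the $a$ factors. The integral over each copy of $F$ is then tautological by Proposition~\ref{prop:integrals}. So our class is a sum of images of classes on $X^{2a+r}$ under tautological correspondences. Since $2a+r<m$, Lemma~\ref{lem:negligible}(ii) applies.

(ii) Let $q\colon T\to F$ be the $\PP^3$-bundle of pairs $(\ell,\Pi)$ with $\Pi$ a plane containing $\ell$. The residual conics form a flat family $\cC\subseteq T\times X$, which contains every conic of $X$. As in Lemma~\ref{lem:five}, the class $\cC+q^*P$ is decomposable.

Over the locus of smooth conics, the projective bundle formula holds with rational coefficients, with $h$ as relative generator. So $\CH(\cC^k\times X^r)$ is spanned by multiples of the $h_j$, by classes supported over the singular conics, and by pullbacks of classes $z\in\CH(T\times X^r)$. The first kind is negligible on $X^m$, and so is the second, by (i) with $a=2$. The third kind gives $\int_Tz\,\cC_1\cdots\cC_k$. Up to negligible classes this equals $(-1)^k\int_F(q_*z)P_1\cdots P_k$, which is negligible by (i) with $a=1$.
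\end{proof}

\section{The case of nine points}\label{sec:nine}

\begin{theorem}\label{thm:nine}
For $m\le9$ we have $\CH(X^m)=\rR(X^m)$, and this ring injects into cohomology.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:induction} and Theorem~\ref{thm:FLV}, it is enough to show that $\sA_m=0$ for $1\le m\le9$. For $m\le8$ this follows from Lemmas~\ref{lem:negligible}, \ref{lem:open}, \ref{lem:circuits} and Proposition~\ref{prop:lines}. For $m=9$, write $W_9=W'\sqcup W^\circ$, where $W'$ is the closed set on which some eight of the points are dependent. Classes supported on $W'$ are negligible for the same reasons.

The set $W^\circ$ consists of circuits of nine points. By Lemma~\ref{lem:circuits}, such a circuit spans a plane, and the plane cubics through it form a pencil. A fixed line of the pencil would contain five of the points, and a fixed conic would contain eight. Both contradict minimality. So the circuit is a reduced complete intersection of two plane cubics. Conversely, such a complete intersection is dependent, and it contains no smaller circuit by Lemma~\ref{lem:circuits} and B\'ezout's theorem.

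Let $G$ be the Grassmannian of planes in $\PP^5$, and let $\bPi\to G$ be the universal plane. The plane sections of $X$ form a flat family $\cE\subseteq G\times X$, whose class is decomposable. The fiber power $\cE^9$ is integral, being flat over $G$ with integral generic fiber. On $\cE^9$, evaluation gives a map of vector bundles of rank nine,
\[
\rH^0(\Pi,\cO(3))/\langle f|_\Pi\rangle\longrightarrow\cO(3h_1)\oplus\cdots\oplus\cO(3h_9),
\]
where $f$ is the equation of $X$. Its determinant is not identically zero. It cuts out a Cartier divisor $D$, whose support is the preimage of $W_9$. The class of $D$ is $3\sum h_i$ plus a class from $G$.

Let $\alpha$ be a polynomial in the $h_i$ with coefficients in $\CH(G)$. The image of $\alpha\cap[D]$ on $X^9$ has the form $\int_G\alpha'\cE_1\cdots\cE_9$, where $\alpha'$ is another such polynomial. It is thus a polynomial in the $h_i$, hence negligible.

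It remains to show that the classes $\alpha\cap[D]$ span the Chow group of the preimage $D^\circ\subseteq D$ of $W^\circ$. This suffices by localization, because $D^\circ\to W^\circ$ is proper and surjective.

Over $\CC$, let $U\subseteq\bPi^8$ be the open set where the eight points are independent and the pencil of cubics through them has nine distinct base points. The ninth point depends regularly on the first eight, and every cubic through the first eight contains it. The cubic forms on $\PP^5$ vanishing at these points form a vector bundle over $U$. The generic fiber of its total space over $\rH^0(\PP^5,\cO(3))$ is $D^\circ_{\mathrm{red}}$. Hence $D^\circ$ is irreducible, and its Chow group is spanned by the classes $\alpha\cap[D^\circ_{\mathrm{red}}]$. Since $[D]$ restricts to a positive multiple of $[D^\circ_{\mathrm{red}}]$, we are done.
\end{proof}

\section{Points on a hyperplane section}\label{sec:hyperplane}

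In this section, $\sigma_s$ denotes the average over all permutations of the first $s$ factors of a product.

\subsection{One hyperplane section}

Let $L$ be the algebraic closure of a finitely generated extension of $K$. Let $Y$ be a hyperplane section of $X_L$, and let $T:=X_L^r$.

\begin{definition}
A class on $Y^s\times T$ is \emph{elementary} if it is a linear combination of classes that, up to a permutation of the factors $Y$, have one of the following forms:
\begin{enumerate}[(a)]
\item $(h^a\cap[Z])\times y$, where $Z\subseteq Y$ is a subvariety of dimension at least two, $a\ge0$, and $y\in\CH(Y^{s-1}\times T)$;
\item $\Delta_Y\times y$, where $y\in\CH(Y^{s-2}\times T)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:fiber}
Let $z\in\CH(Y^s\times T)$. Then $\sigma_sz$ is elementary if $Y$ is smooth and $s\ge6$, or if $Y$ is singular and $s\ge5$.
\end{proposition}

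\begin{proof}
Suppose first that $Y$ is smooth. Its motive is finite dimensional \cite{GG12}, and $\theta:=\Delta_Y-\frac13\sum_{a=0}^3h^a\times h^{3-a}$ is a symmetric projector onto $\rH^3(Y)$, which has dimension ten. The class $z-\theta^{\otimes s}z$ is elementary. By Lemma~\ref{lem:lefschetz}, we have $\sigma_s\theta^{\otimes s}z=\sigma_s(\theta\times y')$ for some $y'$, and this class is elementary too.

Now let $o$ be a singular point of $Y$. In suitable coordinates, $o=[1:0:0:0:0]$ and $Y=\{x_0f_2+f_3=0\}$, with $f_2$ and $f_3$ forms on $\PP^3$. These forms are nonzero and coprime, because $Y$ is integral and is not a cone. So they cut out a curve of arithmetic genus four. Let $C=\bigsqcup C_i$ be the normalization of its reduction. The genera of the $C_i$ add up to at most four.

Let $S=\bigcup S_i\subseteq Y$ be the cone over this curve with vertex $o$. The lines of the cone form a $\PP^1$-bundle over $C$ that maps onto $S$. Pulling back and pushing forward defines, for every scheme $T'$ of finite type over $L$, a map
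\[
\kappa\colon\CH(C\times T')\to\CH(Y\times T').
\]
Let $x_i\in\CH_0(C_i)$ be the hyperplane class of $\PP^3$ divided by its degree $d_i$. Then
\begin{equation}\label{eq:cone}
\kappa[C_i]=[S_i],\qquad\kappa(x_i)=\tfrac1{d_i}h\cap[S_i],\qquad[o]=\tfrac1{d_i}h^2\cap[S_i].
\end{equation}

\emph{Step 1: reduction to the curve.} Projection from $o$ identifies $Y\setminus S$ with $\PP^3\setminus\{f_2=0\}$, on which the hyperplane class is torsion. So every class on $(Y\setminus S)\times T'$ is a pullback from $T'$. Together with the projective bundle formula, this gives
\[
\CH(Y\times T')=[Y]\times\CH(T')+[o]\times\CH(T')+\kappa\CH(C\times T').
\]
Apply this to the $s$ factors in turn. Modulo elementary classes, we get $z=\kappa^{\times s}y$ for some $y\in\CH(C^s\times T)$. Let $\theta_i:=\Delta_{C_i}-x_i\times[C_i]-[C_i]\times x_i$ and $\theta:=\sum\theta_i$. By \eqref{eq:cone}, we may also replace $y$ by $\theta^{\otimes s}y$.

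\emph{Step 2: a relation on $Y\times Y$.} Let $V\subseteq\PP^4\times\PP^4$ be the five-dimensional variety of pairs that are collinear with $o$. A line through $o$ and two further points of $Y$ is contained in $Y$. Hence the components of $V\cap(Y\times Y)$ are $o\times Y$, $Y\times o$, $\Delta_Y$, and, for each $i$, the variety of pairs lying on a common line of the cone $S_i$. The latter has class $\kappa^{\times2}\Delta_{C_i}$.

All these components have dimension three. So the intersection is proper, and each component appears with positive multiplicity. On the other hand, the restriction of $[V]$ to $Y\times Y$ is a polynomial in $h_1$ and $h_2$. Using \eqref{eq:cone}, we find positive integers $m_i$ such that $\kappa^{\times2}\theta'$ is elementary, where $\theta':=\sum m_i\theta_i$.

\emph{Step 3: conclusion.} Since $s\ge5$, Lemma~\ref{lem:lefschetz} gives $\sigma_s\theta^{\otimes s}y=\sigma_s(\theta'\times y')$ for some $y'$. The map $\kappa^{\times s}$ commutes with $\sigma_s$, so it sends this class to an elementary one by Step~2.
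\end{proof}

\subsection{Varying the hyperplane}

\begin{proposition}\label{prop:global}
Let $z\in\CH(X^m)$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $s=6$, and $z$ is supported where the first six points lie on a hyperplane;
\item $s=5$, and $z$ is supported where the first five points lie on a hyperplane tangent to $X$.
\end{enumerate}
Then $\sigma_sz$ is negligible.
\end{proposition}

\begin{proof}
Let $Q_0$ be the dual projective space in case (i), and the dual variety of $X$ in case (ii). For a scheme $Q$ over $Q_0$, let $\cY_Q\subseteq Q\times X$ be the family of hyperplane sections, and let $\cY_Q^s$ be its fiber power over $Q$. Put $r:=m-s$. The class $z$ lifts to $\cY^s_{Q_0}\times X^r$. So it is enough to prove, for every closed $Q\subseteq Q_0$ and every $\zeta\in\CH(\cY_Q^s\times X^r)$, that the image of $\sigma_s\zeta$ on $X^m$ is negligible. We argue by Noetherian induction, and we may assume that $Q$ is integral.

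By Proposition~\ref{prop:fiber}, the class $\sigma_s\zeta$ is elementary on the geometric generic fiber over $Q$. An expression of it as an elementary class is defined, and valid, over a finite extension $L'$ of $K(Q)$. Choose a smooth projective $Q'\to Q$ with function field $L'$. We extend each term of the expression to $\cY^s_{Q'}\times X^r$ as follows.

For a term of type (b) we take the closure. Its image on $X^m$ lies on a diagonal, so it is negligible.

For a term of type (a), let $\mathbf Z\subseteq\cY_{Q'}$ be the closure of $Z$, and let $\mathbf y$ be an extension of $y$ to $\cY_{Q'}^{s-1}\times X^r$. We take the refined Gysin pullback of $(h^a\cap[\mathbf Z])\times\mathbf y$ along the diagonal of $Q'$. Its image on $Q'\times X\times X^{m-1}$ is the product of $h^a[\mathbf Z]\in\CH(Q'\times X)$ with the image of $\mathbf y$ in $\CH(Q'\times X^{m-1})$. Since $\mathbf Z$ has codimension at most two in $Q'\times X$, its class is decomposable by Lemma~\ref{lem:codim2}. So the image on $X^m$ is again negligible.

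Let $\zeta'$ be the sum of these extensions, pushed forward to $\cY^s_Q\times X^r$ and divided by $[L':K(Q)]$. Then $\sigma_s\zeta-\zeta'$ vanishes over the generic point of $Q$, so it is supported over a proper closed subset of $Q$. We conclude by applying the inductive hypothesis to the first summand of $\sigma_s\zeta=\sigma_s(\sigma_s\zeta-\zeta')+\sigma_s\zeta'$.
\end{proof}

\subsection{Partitions of small weight}

\begin{theorem}\label{thm:schur}
If $\lambda$ is a partition of $m$ with $w(\lambda)\le14$, then $e_\lambda\sT_m$ is contained in $\rR(X^m)$ and injects into cohomology.
\end{theorem}

\begin{proof}
The weight does not increase on passing to subdiagrams, and $m\le w(\lambda)$. By Lemma~\ref{lem:induction} and Theorem~\ref{thm:FLV}, it is enough to show that every partition $\lambda$ occurring in $\sA_m$, with $1\le m\le14$, has weight at least $15$.

By Lemma~\ref{lem:open}, the space $\sA_m$ is spanned by classes supported on $W_m$. The diagonals and the circuits with at most eight points contribute nothing, by Lemmas~\ref{lem:negligible}, \ref{lem:circuits} and Proposition~\ref{prop:lines}. By Lemma~\ref{lem:circuits}, a circuit with $9\le k\le13$ points lies in a $\PP^3$. The pencil of hyperplanes through this $\PP^3$ meets the dual variety of $X$, which is a hypersurface. So the circuit lies on a tangent hyperplane. Similarly, a circuit with $14$ points lies on a hyperplane.

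Thus $\sA_m=\sum_J\sA_J$, where $J\subseteq\{1,\dots,m\}$ has at least nine elements. Here $\sA_J$ is spanned by the classes supported where the points indexed by $J$ lie on a tangent hyperplane if $|J|\le13$, and on a hyperplane if $|J|=14$.

The space $\sA_J$ is stable under $\fS_J$. Recall that the irreducible representation indexed by $\mu$ has a nonzero $\fS_s$-invariant vector if and only if $\mu_1\ge s$. By Proposition~\ref{prop:global}, every $\mu$ occurring in $\sA_J$ therefore satisfies
\[
|\mu|\ge9\ \text{ and }\ \mu_1\le4,\qquad\text{or}\qquad|\mu|=14\ \text{ and }\ \mu_1\le5.
\]
In the first case $w(\mu)\ge w(4,4,1)=15$. In the second case $w(\mu)>|\mu|=14$.

Finally, if $\lambda$ occurs in $\sA_m$, then it occurs in the $\fS_m$-module generated by some $\sA_J$. By Frobenius reciprocity and the branching rule, $\lambda$ contains a partition $\mu$ that occurs in $\sA_J$. Hence $w(\lambda)\ge15$.
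\end{proof}

\section{Applications to moduli spaces}\label{sec:moduli}

Fix coprime integers $a$ and $b$, and let $M$ be the fiber of $\cM_{a,b}$ associated with $X$. It is a smooth projective $K$-variety of dimension $2n$, parametrizing stable objects in the Kuznetsov component of $X$.

The obstruction to a universal object is a Brauer class on $M$. Let $q\colon M'\to M$ be a Severi--Brauer scheme that kills it, and let $\cU$ be a universal object on $M'\times X$. Let $\cU_1$ and $\cU_2$ be its pullbacks to $M'\times M'\times X$, and let $p$ be the projection to $M'\times M'$. Markman's formula for the diagonal states that
\begin{equation}\label{eq:markman}
(q\times q)^*\Delta_M=c_{2n}(\cG),\qquad\text{where }\cG:=-[Rp_*R\mathcal{H}om(\cU_1,\cU_2)].
\end{equation}
See \cite[Theorem~1]{Mar02}, \cite{MZ20} for its validity in the Chow ring, and \cite[Proposition~5.2]{FFZ21} for Kuznetsov components. The formula comes from a lemma on three-term complexes of vector bundles, whose hypotheses are preserved by smooth base change. So it holds on $M'\times M'$ as stated. Both sides are defined over $K$, and the equality can be checked over $\overline K$.

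\begin{proposition}\label{prop:weight}
Suppose that $e_\lambda\sT_{|\lambda|}$ injects into cohomology whenever $w(\lambda)\le n$. Then $\CH(M)$ injects into cohomology.
\end{proposition}

\begin{proof}
Let $u_i:=\pi\ch_{i+3}(\cU)\in\CH^{i+3}(M'\times X)$. By Lemma~\ref{lem:codim2}, we have $u_i=0$ for $i<0$. We also have $h\cdot u_i=0$ by \eqref{eq:relations}, and $\int_Xu_i=0$. The class $\ch(\cU)-\sum u_i$ is decomposable, and the Todd class of $X$ is a polynomial in $h$. So Grothendieck--Riemann--Roch gives
\[
\ch_k(\cG)=\beta_k+\sum_{\substack{i,j\ge0\\i+j+2=k}}\pm\langle u_i,u_j\rangle,\qquad\langle u_i,u_j\rangle:=\int_Xu_i^{(1)}u_j^{(2)}.
\]
Here the superscripts indicate the copy of $M'$, and $\beta_k$ is a sum of exterior products of classes on $M'$. Since $c_{2n}$ is a weighted homogeneous polynomial in the $\ch_k$, the class $c_{2n}(\cG)$ is a sum of correspondences
\begin{equation}\label{eq:term}
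(\alpha\times\alpha')\cdot\prod_{t=1}^m\langle u_{i_t},u_{j_t}\rangle,\qquad\text{with }\sum_{t=1}^m(i_t+j_t+2)\le2n.
\end{equation}

Let $z\in\CH(M)$ be homologically trivial. Choose $\eta\in\CH(M')$ with $q_*\eta=[M]$, and put $z':=\eta\cdot q^*z$. By \eqref{eq:markman}, we have $c_{2n}(\cG)_*z'=q^*z$. As $q^*$ is injective, it suffices to show that each correspondence \eqref{eq:term} kills $z'$.

On $M'\times X^m$, let $U:=\prod_tu_{i_t}$ and $U':=\prod_tu_{j_t}$, with the $t$-th term placed in the $t$-th copy of $X$. The correspondence \eqref{eq:term} sends $z'$ to
\[
\alpha'\int_{X^m}U'\cdot y=\alpha'\sum_\lambda\int_{X^m}e_\lambda U'\cdot e_\lambda y,\qquad\text{where }y:=\int_{M'}\alpha z'U\in\sT_m.
\]
Each $e_\lambda y$ is homologically trivial. By hypothesis, it vanishes if $w(\lambda)\le n$.

It remains to see that the other partitions do not contribute. Let $\nu_1\ge\nu_2\ge\cdots$ be the multiplicities of the distinct values among $i_1,\dots,i_m$. The class $y$ is invariant under a Young subgroup of type $\nu$. By Young's rule, $e_\lambda y\ne0$ forces $\lambda$ to dominate $\nu$. Since the $i_t$ are nonnegative, this gives
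\[
w(\lambda)-m=\sum_k(k-1)\lambda_k\le\sum_k(k-1)\nu_k\le\sum_ti_t.
\]
In the same way, $e_\lambda U'\ne0$ forces $w(\lambda)-m\le\sum_tj_t$. If both classes are nonzero, then adding the two inequalities and using \eqref{eq:term} gives $w(\lambda)\le n$.
\end{proof}

\begin{theorem}\label{thm:moduli}
If the fibers of $\cM_{a,b}$ have dimension less than $40$, then this family satisfies Conjecture~\ref{conj}.
\end{theorem}

\begin{proof}
For coprime $a$ and $b$, the values of $a^2-ab+b^2$ below $19$ are $1,3,7,13$. Hence $n\le14$, and $\CH(M)$ injects into cohomology by Theorem~\ref{thm:schur} and Proposition~\ref{prop:weight}. So the family has the Franchetta property over a dense open set of cubic forms. The family is locally complete, so this open set dominates the corresponding component of the moduli stack. The conjecture for that component follows by \cite[Remark~2.6]{FLV19}.
\end{proof}

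\begin{corollary}\label{cor:BV}
For every member of one of these families, the subring of the Chow ring generated by the polarization and the Chern classes injects into cohomology. In particular, the very general member satisfies the Beauville--Voisin conjecture.
\end{corollary}

\begin{proof}
These classes are generically defined, and the very general member has Picard number one. See \cite[Proposition~2.5]{FLV19}.
\end{proof}

\begin{remark}
Conjecture~\ref{conj} remains open for the families $\cM_{a,b}$ of dimension at least $40$, and our arguments do not give the Franchetta property for $X^{10}$. For the $40$-folds one meets circuits that span $\PP^5$, such as $17$ points on a rational normal quintic, and Proposition~\ref{prop:global} does not apply to them. For $X^{10}$ the new circuits consist of ten points on a plane section of $X$.
\end{remark}

\appendix

\section{A Lefschetz lemma for finite dimensional motives}\label{sec:appendix}

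The following lemma was used in Proposition~\ref{prop:fiber}. It is a variant of K\"unnemann's Lefschetz decomposition for abelian varieties \cite{Kun93}, and we include the short proof.

Let $Z=\bigsqcup Z_i$ be smooth and projective of odd dimension $d$ over an algebraically closed field of characteristic zero. Assume that its motive is finite dimensional in the sense of \cite{Kim05}, as is the case for curves. Let $\theta_i\in\CH^d(Z_i\times Z_i)$ be symmetric projectors lifting the K\"unneth projectors onto $\rH^d(Z_i)$. Put $\theta:=\sum\theta_i$ and $\theta':=\sum m_i\theta_i$, where the $m_i$ are nonzero rational numbers. Let $2g:=\dim\rH^d(Z)$.

\begin{lemma}\label{lem:lefschetz}
Let $s>g$ and $s\ge2$. For every smooth projective $T$ and every $y\in\CH(Z^s\times T)$, there is $y'\in\CH(Z^{s-2}\times T)$ such that $\sigma_s\theta^{\otimes s}y=\sigma_s(\theta'\times y')$.
\end{lemma}

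\begin{proof}
Let $\mathfrak n$ be the motive $(Z,\theta)$. We omit Tate twists. Multiplication by $\theta'$ followed by $\sigma_s$ defines $\mathsf L\colon\Sym^{s-2}\mathfrak n\to\Sym^s\mathfrak n$. Contracting the first two factors with $\sum m_i^{-1}\theta_i$ defines a morphism $\mathsf\Lambda$ in the other direction.

Since $d$ is odd, the cohomology of $\Sym^s\mathfrak n$ is $\bigwedge^s\rH^d(Z)$. Up to nonzero scalars, $\mathsf L$ and $\mathsf\Lambda$ act as the two Lefschetz operators of a symplectic form on $\rH^d(Z)$. There are no primitive vectors in degree $s>g$, so $\mathsf L\mathsf\Lambda$ is invertible on cohomology.

By the Cayley--Hamilton theorem, there is a rational polynomial $\chi$ such that $\mathsf L\mathsf\Lambda\,\chi(\mathsf L\mathsf\Lambda)-\mathrm{id}$ is homologically trivial. A homologically trivial endomorphism of a finite dimensional motive is nilpotent \cite[Section~7]{Kim05}. So $\mathsf L$ has a right inverse, and the lemma follows.
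\end{proof}

\end{document}
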